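\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bbf}{\mathbf f}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse Systems of Complete Intersections]{Inverse Systems of Complete Intersections:\\ A Catalecticant in Any Number of Variables}
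\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is a long-standing problem to recognize the forms whose apolar ideal is a complete intersection. For complete intersections of $n$ forms of degree $d$ in $n$ variables, an answer in terms of a single invariant is known in two cases. The invariant is the catalecticant if $n=2$, and it is the Aronhold invariant if $n=3$, $d=2$. We obtain such an answer for all $n$ and $d$. Namely, we write down a square matrix, linear in the coefficients of a form $F$ of degree $n(d-1)$, such that the apolar ideal of $F$ is a complete intersection of this type if and only if it contains $n$ linearly independent forms of degree $d$ and the matrix is invertible. The criterion holds in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Our subject is a recognition problem in Macaulay's theory of inverse systems. Let $k$ be an algebraically closed field, $S=\bigoplus_j S_j$ the polynomial ring over $k$ in $n\ge2$ variables, and $S_s^\vee$ the space dual to $S_s$. In characteristic zero the polar pairing identifies $S_s^\vee$ with the forms of degree $s$ in the dual variables, and we refer to its elements as forms in every characteristic. The {\it apolar ideal}\, $F^\perp\subseteq S$ of a form $F\in S_s^\vee$ has the graded pieces
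$$
F^\perp_j:=\{g\in S_j\mid F(gS_{s-j})=0\}.
$$
By Macaulay's theorem, the algebras $S/F^\perp$ with $F\neq0$ are exactly the graded Artinian Gorenstein quotients of $S$ of socle degree $s$ (see \cite[Lem.~2.12]{IK}). One would like to tell from $F$ whether this algebra is a complete intersection (cf.~\cite[Ch.~9]{IK}, \cite{HWW}, \cite{DM}).

We consider complete intersections of {\it type $(d,\dots,d)$}, i.e., ideals generated by a regular sequence of $n$ forms of the same degree $d\ge2$. These include the Jacobian ideals of smooth hypersurfaces of degree $d+1$ over $\CC$. Their inverse systems, also called {\it associated forms}\, (see \cite{AI}, \cite{I2}), have degree
$$
s:=n(d-1)
$$
and lie in the {\it catalecticant scheme}
$$
\cV:=\{F\in\PP(S_s^\vee)\mid \dim F_d^\perp\ge n\},
$$
which is defined by the minors of size $\dim S_d-n+1$ of the contraction map $S_d\to S_{s-d}^\vee$. Not every point of $\cV$ is an associated form, as the Fermat plane cubic shows. For this type of complete intersection the recognition problem therefore leads to the following question.

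\begin{ques}\label{Q:main}
Is there a polynomial on $S_s^\vee$, invariant under $\SL_n$ if $\operatorname{char}k=0$, whose nonvanishing locus in $\cV$ is the set of associated forms? Can one write it down?
\end{ques}

For $n=2$ the answer goes back to Sylvester, and the polynomial is the classical catalecticant; see \cite[\S4]{AI}. For $n=3$, $d=2$, Isaev \cite{I1} showed that the Aronhold invariant of degree $4$ plays the same role. He also proved, for all $n$ and $d$, that the associated forms make up an open subset of one irreducible component of $\cV$. In characteristic zero, the stability theorems of Fedorchuk \cite{F} and Fedorchuk--Isaev \cite{FI} imply that the complement of this subset is the common zero set of some collection of invariants, but they do not produce these invariants or reduce them to one. Characterizations of a different kind were given for $d=2$ in \cite{HWW} and for binomials $F$ in \cite{DM}. There are also the general criteria of Wiebe \cite{W} and Scheja--Storch \cite{SS}, which are stated in terms of elements of $F^\perp$.

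Here we answer Question \ref{Q:main} for all $n$ and $d$. In Section \ref{S:cat} we introduce a square matrix $H(F)$ of size $(n-1)!\,d^{\,n-1}$. Each of its entries is either zero or, up to sign, the value of $F$ on a Schur polynomial. We set $\Cat(F):=\det H(F)$. Our main result is:

\begin{theorem}\label{T:main}
Let $n,d\ge2$ and $F\in S_{n(d-1)}^\vee$. Then $F^\perp$ is a complete intersection of type $(d,\dots,d)$ if and only if\, $\dim F_d^\perp\ge n$ and $\Cat(F)\ne0$.
\end{theorem}

\noindent Nothing is assumed about the common zeroes of $F^\perp_d$, or about the Hilbert function and generators of $F^\perp$ in other degrees. The theorem has the following geometric form. We denote by $\Gr(n,S_d)_{\Res}$ the variety of $n$-dimensional subspaces of $S_d$ with nonzero resultant, and by $\cV_{\Cat}$ the open subscheme of $\cV$ where $\Cat\ne0$.

\begin{theorem}\label{T:iso}
Passing to the inverse system defines an isomorphism of schemes
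$$
\bA\colon\Gr(n,S_d)_{\Res}\to\cV_{\Cat}.
$$
If\, $\operatorname{char}k=0$, then on the points of the affine cone over $\cV$ the polynomial $\Cat$ agrees with an $\SL_n$-invariant of degree $(n-1)!\,d^{\,n-1}$, namely with its image under the Reynolds operator.
\end{theorem}

\noindent In particular, $\Cat$ vanishes on all but one of the irreducible components of $\cV$.

We do not treat generators of unequal degrees, so the general recognition problem is solved here only for type $(d,\dots,d)$. For the other types a criterion by nonvanishing of an invariant is impossible (see Remark \ref{R:unequal}).

\medskip

\noindent{\bf Sketch of the proof of Theorem \ref{T:main}.}
We view $\PP^{n-1}$ as a symmetric power of $\PP^1$, so that forms become symmetric polynomials in $n-1$ variables. An $n$-tuple $\bbf$ of forms of degree $d$ then has a Dixon matrix $M(\bbf)$, of the same size as $H(F)$. We use three facts:
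\begin{enumerate}
\item $M(\bbf)$ is invertible if and only if the forms in $\bbf$ have no common zero;
\item $M(\bbf)\ne0$ whenever the forms in $\bbf$ are linearly independent;
\item $M(\bbf)H(F)$ is a scalar matrix whenever the forms in $\bbf$ lie in $F^\perp$.
\end{enumerate}
If $H(F)$ is invertible, then (2) forces the scalar in (3) to be nonzero, and (1) applies.

Fact (1) is classical, and we include a short proof in Proposition \ref{P:resultant}. Fact (2) is Proposition \ref{P:nonzero}; this is where the symmetry of the polynomials is essential. Fact (3) is Corollary \ref{C:scalar}. For a regular sequence it is an instance of the familiar duality between Bezoutians and residues (cf.~\cite{SS}, \cite{CDS}, \cite{MP}). We need it for forms with an arbitrary base locus, and obtain it from a congruence over the universal coefficient ring.

\section{The catalecticant: definition and properties}\label{S:cat}

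Throughout the paper we put
$$
m:=n-1,\qquad s:=n(d-1),\qquad N:=m!\,d^{\,m},
$$
and write $S=k[x_0,\dots,x_m]$. We will use the following standard fact. If $f_0,\dots,f_m\in S_d$ have no common zero in $\PP^m$, then $S/(f_0,\dots,f_m)$ is an Artinian Gorenstein algebra of socle degree $s$. Hence $(f_0,\dots,f_m)_s$ is a hyperplane in $S_s$, and
\begin{equation}\label{E:macaulay}
F\ne0,\quad f_0,\dots,f_m\in F^\perp\quad\Longrightarrow\quad F^\perp=(f_0,\dots,f_m).
\end{equation}

\subsection{Forms as symmetric polynomials}
Let $X:=(\PP^1)^m$, with affine coordinates $t=(t_1,\dots,t_m)$, and abbreviate $\cO_X(e,\dots,e)$ to $\cO(e)$. The space $P_e:=H^0(X,\cO(e))$ consists of the polynomials in $t$ of degree at most $e$ in each variable. The elementary symmetric polynomials $\sigma_0=1,\sigma_1,\dots,\sigma_m\in P_1$ define a surjective morphism $\pi\colon X\to\PP^m$. By the fundamental theorem on symmetric polynomials, the substitution $x_i\mapsto\sigma_i(t)$ identifies $S_e$ with the space of symmetric polynomials in $P_e$. We make this identification from now on. Since $\pi$ is surjective, elements of $S_d$ have a common zero in $\PP^m$ if and only if they have one in $X$.

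For a polynomial $p(t)$, set
$$
\partial p:=\frac{\sum_{w\in\mathfrak S_m}\sgn(w)\,w(p)}{\prod_{i<j}(t_j-t_i)}.
$$
The operator $\partial$ is defined over $\ZZ$ and sends each monomial to zero or to a Schur polynomial with a sign. It maps $P_e$ to $S_{e-m+1}$, commutes with multiplication by symmetric polynomials, and satisfies $\partial(t_2t_3^2\cdots t_m^{m-1})=1$. As $nd-2=s+m-1$, every $F\in S_s^\vee$ gives rise to a linear functional
$$
\lambda_F\colon P_{nd-2}\to k,\qquad p\mapsto F(\partial p).
$$

\begin{lemma}\label{L:lambda}
If $F\ne0$, then $\lambda_F\ne0$. If $f\in F_d^\perp$, then $\lambda_F(fP_{md-2})=0$.
\end{lemma}

\begin{proof}
For $g\in S_s$ the polynomial $g\,t_2t_3^2\cdots t_m^{m-1}$ lies in $P_{nd-2}$, and $\lambda_F$ takes the value $F(g)$ on it. This proves the first claim. If $p\in P_{md-2}$, then $\partial p\in S_{md-m-1}=S_{s-d}$, and so $\lambda_F(fp)=F(f\,\partial p)=0$.
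\end{proof}

\subsection{The matrix $H(F)$}
Consider the two sets of exponents
$$
\begin{aligned}
A&:=\{\alpha\in\ZZ^m\mid 0\le\alpha_j\le jd-1\ \text{ for all }j\},\\
B&:=\{\beta\in\ZZ^m\mid 0\le\beta_j\le (n-j)d-1\ \text{ for all }j\}.
\end{aligned}
$$
Each has $N$ elements, and we fix an ordering of each. Define
$$
H(F):=\bigl(\lambda_F(t^{\alpha+\beta})\bigr)_{\alpha\in A,\ \beta\in B},\qquad \Cat(F):=\det H(F).
$$
Thus $\Cat$ is a homogeneous polynomial of degree $N$ on $S_s^\vee$ with integer coefficients. The monomials $t^{\alpha+\beta}$ span $P_{nd-2}$, so Lemma \ref{L:lambda} yields
\begin{equation}\label{E:Hnonzero}
H(F)\ne0\quad\text{for }F\ne0.
\end{equation}

\begin{example}
For $n=2$ the operator $\partial$ is the identity. Then $H(F)$ is the Hankel matrix $\bigl(F(x_0^{s-i-j}x_1^{i+j})\bigr)_{0\le i,j\le d-1}$, and $\Cat$ is the usual catalecticant of a binary form of degree $2d-2$.
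\end{example}

\begin{example}
Let $n=3$, $d=2$, and let $F$ belong to the Hesse pencil: $F(x_i^3)=a$ for all $i$, $F(x_0x_1x_2)=b$, and $F$ vanishes on the remaining cubic monomials. The numbers $\omega_{ij}:=\lambda_F(t_1^it_2^j)$ are skew-symmetric in $i,j$, and for $i<j$ they vanish except for
$$
\omega_{01}=\omega_{34}=a,\qquad\omega_{04}=a-2b,\qquad\omega_{13}=b.
$$
After reordering rows and columns, the $8\times8$ matrix $H(F)$ splits into two $1\times1$ and two $3\times3$ blocks, and one finds
$$
\Cat(F)=\pm b^2\det\begin{pmatrix}b&-a&a\\-a&2b-a&-b\\a&-b&0\end{pmatrix}^{\!2}=\pm b^2(a^3-b^3)^2.
$$
This is the square of the Aronhold invariant of the pencil. It vanishes precisely when the three apolar quadrics $bx_i^2-ax_jx_l$, $\{i,j,l\}=\{0,1,2\}$, have a common zero.
\end{example}

\begin{remark}
The matrix $H(F)$ is a flattening in the sense of Landsberg and Ottaviani \cite{LO}, attached to the vector bundle $\pi_*\cO_X(d-1,2d-1,\dots,md-1)$. This is an Ulrich bundle for the $d$th Veronese embedding (see \cite{B}), and the relation between Ulrich bundles and resultants is due to Eisenbud and Schreyer \cite{ES}. Related flattenings were used by Ottaviani \cite{Ot} to write the Aronhold invariant as a Pfaffian, and by Oeding \cite{Oe} in the study of monomials. Our proofs do not rely on these results.
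\end{remark}

\section{The Dixon matrix}\label{S:dixon}

\subsection{The Dixon polynomial}
We recall a construction of Cayley and Dixon \cite{D}; see \cite{DE} for any number of variables. Let $\bbf=(f_0,\dots,f_m)$ be a column of $n$ polynomials in $P_d$. They need not be symmetric, and in this subsection their coefficients may lie in any commutative ring. Introduce new variables $u=(u_1,\dots,u_m)$ and the points
$$
p_i:=(u_1,\dots,u_i,t_{i+1},\dots,t_m),\qquad 0\le i\le m.
$$
For $1\le i\le m$ the column $\Delta_i:=(\bbf(p_{i-1})-\bbf(p_i))/(t_i-u_i)$ has polynomial entries, and
\begin{equation}\label{E:telescope}
\sum_{i=1}^m(t_i-u_i)\Delta_i=\bbf(t)-\bbf(u).
\end{equation}
The {\it Dixon polynomial}\, of $\bbf$ is
\begin{equation}\label{E:dixon}
D(t,u):=\det\bigl(\bbf(t),\Delta_1,\dots,\Delta_m\bigr)=\frac{\det\bigl(\bbf(p_0),\dots,\bbf(p_m)\bigr)}{\prod_{i=1}^m(u_i-t_i)}.
\end{equation}
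The variable $t_j$ occurs in $j$ of the points $p_i$, and $u_j$ occurs in the other $n-j$. By the second expression in \eqref{E:dixon}, $D$ has degree at most $jd-1$ in $t_j$ and at most $(n-j)d-1$ in $u_j$. We may therefore write
$$
D(t,u)=\sum_{\beta\in B}D_\beta(t)\,u^\beta,\qquad D_\beta(t)=\sum_{\alpha\in A}M_{\beta\alpha}\,t^\alpha.
$$
The $N\times N$ matrix $M(\bbf):=(M_{\beta\alpha})$ is the {\it Dixon matrix}. Its entries are linear in each $f_i$. Expanding the first determinant in \eqref{E:dixon} along its first column, we see that
\begin{equation}\label{E:ideal}
D_\beta(t)\in\bigl(f_0(t),\dots,f_m(t)\bigr)\quad\text{for all }\beta\in B.
\end{equation}

\subsection{Invertibility of the Dixon matrix}
Over an algebraically closed field, call $\bbf$ {\it transversal}\, if the divisors of $f_1,\dots,f_m$ on $X$ meet transversally in a finite set $Z$ contained in the affine chart, and $f_0$ has no zero on $Z$. A general $\bbf\in P_d^{\oplus n}$ is transversal by Bertini's theorem. The set $Z$ has $\cO(d)^m=N$ points.

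Let $J:=\det(\partial f_i/\partial t_j)_{1\le i,j\le m}$. For a transversal $\bbf$ and $z,z'\in Z$ we have
\begin{equation}\label{E:diagonal}
D(z,z')=\begin{cases}f_0(z)J(z)\ne0&\text{if }z=z',\\ 0&\text{if }z\ne z'.\end{cases}
\end{equation}
Indeed, $\bbf(z)=(f_0(z),0,\dots,0)$, so $D(z,z')$ is $f_0(z)$ times the determinant of the last $m$ rows of $(\Delta_1,\dots,\Delta_m)$. If $z=z'$, these rows form the Jacobian matrix. If $z\ne z'$, they annihilate the vector $z-z'$ by \eqref{E:telescope}.

Since $D(z,z')=\sum_{\alpha,\beta}(z')^\beta M_{\beta\alpha}z^\alpha$, formula \eqref{E:diagonal} shows that for a transversal $\bbf$
\begin{equation}\label{E:invertible}
\text{the matrices }M(\bbf)\text{ and }(z^\beta)_{z\in Z,\,\beta\in B}\text{ are invertible.}
\end{equation}

\begin{proposition}\label{P:resultant}
For $\bbf\in P_d^{\oplus n}$, the matrix $M(\bbf)$ is invertible if and only if $f_0,\dots,f_m$ have no common zero in $X$.
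\end{proposition}

\begin{proof}
The tuples with a common zero form the zero set of the Chow form of $X$ in its embedding by $\cO(d)$. This is an irreducible polynomial of degree $\deg X=N$ in each $f_i$ (cf.~\cite[Ch.~3, \S2]{GKZ}). The incidence variety of pairs consisting of a tuple and a common zero is a vector bundle over $X$, so the tuples with a common zero $z$ in the affine chart are dense in this hypersurface. For such a tuple, $M(\bbf)$ annihilates the nonzero vector $(z^\alpha)_{\alpha\in A}$ by \eqref{E:ideal}. Hence the Chow form divides $\det M$. By \eqref{E:invertible} the polynomial $\det M$ is not identically zero, and it also has degree $N$ in each $f_i$. The two polynomials are thus proportional.
\end{proof}

\subsection{Nonvanishing of the Dixon matrix for symmetric polynomials}
The Dixon polynomial of linearly independent polynomials can vanish identically. An example is $(1,t_1,t_1^2)$ with $m=2$, where $\bbf(p_1)=\bbf(p_2)$. We now show that this never happens for symmetric polynomials. The argument adapts the usual proof of Casorati's criterion for linear dependence of sequences.

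\begin{proposition}\label{P:nonzero}
If $f_0,\dots,f_m\in S_d$ are linearly independent, then $M(\bbf)\ne0$.
\end{proposition}

\begin{proof}
Let $K:=k(z_1,z_2,\dots)$ be the field of rational functions in infinitely many variables, and put
$$
v_i:=\bbf(z_{i+1},\dots,z_{i+m})\in K^n,\qquad i\ge0.
$$
Rename $t_j$ as $z_j$ and $u_j$ as $z_{m+j}$. Since the $f_i$ are symmetric, we then have $\bbf(p_i)=v_i$ for $0\le i\le m$. By \eqref{E:dixon}, it suffices to show that $v_0,\dots,v_m$ are linearly independent over $K$.

Suppose that they are not. Then $v_r=\sum_{i<r}c_iv_i$ for some $r\le m$ and $c_i\in K$. The field embedding $\tau\colon K\to K$ over $k$ given by $z_i\mapsto z_{i+1}$ takes $v_i$ to $v_{i+1}$. Hence
$$
v_{r+j}=\sum_{i<r}\tau^j(c_i)\,v_{i+j}\qquad\text{for all }j\ge0.
$$
By induction, every $v_i$ lies in the span of $v_0,\dots,v_{r-1}$, which has dimension at most $m$.

On the other hand, the $m+1$ vectors $v_0,v_m,v_{2m},\dots,v_{m^2}$ depend on disjoint sets of variables. As $f_0,\dots,f_m$ are linearly independent functions on $k^m$, there are points $q_0,\dots,q_m\in k^m$ with $\det(\bbf(q_0),\dots,\bbf(q_m))\ne0$. So $\det(v_0,v_m,\dots,v_{m^2})$ is a nonzero polynomial, which is a contradiction.
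\end{proof}

\section{The product of $M(\bbf)$ and $H(F)$}\label{S:product}

The aim of this section is the following congruence, in which no condition is imposed on the common zeroes of $\bbf$.

\begin{proposition}\label{P:congruence}
For every $\bbf\in P_d^{\oplus n}$ and all $\beta,\gamma\in B$, one has in $P_{nd-2}$
\begin{equation}\label{E:congruence}
t^\gamma D_\beta\equiv\delta_{\beta\gamma}\,D_0\quad\Bigl(\operatorname{mod}\ \sum_{i=0}^mf_iP_{md-2}\Bigr),
\end{equation}
where $\delta_{\beta\gamma}$ is the Kronecker symbol and $D_0(t)=D(t,0)$.
\end{proposition}

The dimension of the subspace $\sum f_iP_{md-2}$ can drop under specialization, so \eqref{E:congruence} does not follow from the case of a general $\bbf$ by continuity. We first show that both sides lie in a torsion-free module over the universal coefficient ring.

\subsection{The universal tuple}
Let $R$ be the polynomial ring over $\ZZ$ in the coefficients of $n$ elements of $P_d$, and let $\bbf$ be the resulting universal tuple. Write $P_e(R)$ for the space of sections of $\cO(e)$ on $X_R:=(\PP^1_R)^m$. Let $Y\subseteq X_R$ be the zero scheme of $\bbf$, with ideal sheaf $\mathcal I$, and set
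$$
I:=H^0\bigl(X_R,\mathcal I(nd-2)\bigr)\subseteq P_{nd-2}(R),\qquad I':=\sum_{i=0}^mf_iP_{md-2}(R)\subseteq I.
$$

\begin{lemma}\label{L:free}
The polynomials $t^\gamma D_\beta$, for $\beta,\gamma\in B$, belong to $I$. The $R$-module $I/I'$ is free of rank one.
\end{lemma}

\begin{proof}
On each standard affine chart of $X_R$, the constant terms of $f_0,\dots,f_m$ are distinct variables of $R$ that occur in no other term. Hence $f_0,\dots,f_m$ is a regular sequence on each chart, and $Y$ is the total space of a vector bundle over $(\PP^1_\ZZ)^m$. In particular, $Y$ is integral. By \eqref{E:ideal}, the section $t^\gamma D_\beta\in P_{nd-2}(R)$ vanishes on a nonempty open subset of $Y$. It therefore vanishes on $Y$, which is the first claim.

The Koszul complex of $\bbf$ gives an exact sequence
$$
0\to\mathcal K_n\to\mathcal K_{m}\to\dots\to\mathcal K_1\to\mathcal I(nd-2)\to0,\qquad
\mathcal K_i:=\cO\bigl((n-i)d-2\bigr)^{\oplus\binom ni}.
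$$
For $1\le i\le m$ we have $(n-i)d-2\ge0$, so $\mathcal K_i$ has no higher cohomology. Let $\mathcal Z_i$ be the kernel of the map leaving $\mathcal K_i$. Then $\mathcal Z_m\cong\mathcal K_n=\cO(-2)$. The image of $H^0(\mathcal K_1)$ in $I$ is $I'$, and the connecting homomorphisms give
$$
I/I'\cong H^1(\mathcal Z_1)\cong\dots\cong H^m(\mathcal Z_m)\cong H^m\bigl(X_R,\cO(-2)\bigr)\cong R.
$$
The last isomorphism is the K\"unneth formula.
\end{proof}

\subsection{Proof of Proposition \ref{P:congruence}}
It is enough to prove \eqref{E:congruence} for the universal tuple, i.e., to show that $t^\gamma D_\beta-\delta_{\beta\gamma}D_0\in I'$. Such a membership can be specialized along any ring homomorphism $R\to k$.

Choose an embedding $R\hookrightarrow\CC$. It is flat, and by Lemma \ref{L:free} the map $I/I'\to(I/I')\otimes_R\CC$ is injective. The image of $\bbf$ has algebraically independent coefficients, so it is a transversal tuple over $\CC$. In particular, it has no common zero, and flat base change gives $I\otimes_R\CC=P_{nd-2}(\CC)$. Thus it suffices to verify \eqref{E:congruence} in the one-dimensional space
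$$
Q:=(I/I')\otimes_R\CC=P_{nd-2}(\CC)\Big/\sum_{i=0}^mf_iP_{md-2}(\CC).
$$

With $Z$ and $J$ as in \eqref{E:diagonal}, define a functional on $P_{nd-2}(\CC)$ by
$$
\rho(p):=\sum_{z\in Z}\frac{p(z)}{f_0(z)J(z)}.
$$
It vanishes on $f_iP_{md-2}(\CC)$ for $i\ge1$. It also vanishes on $f_0q$ for every $q\in P_{md-2}(\CC)$. Indeed, the canonical bundle of $X$ is $\cO(-2)$, so the differential form
$$
\frac{q\,dt_1\wedge\dots\wedge dt_m}{f_1\cdots f_m}
$$
has poles only along the $m$ divisors $f_1=0,\dots,f_m=0$. By the global residue theorem \cite[Ch.~5, \S1]{GH}, its residues $q(z)/J(z)$ at the points of their intersection add up to zero. Hence $\rho$ descends to $Q$.

Now fix $\gamma\in B$. For every $z'\in Z$, formula \eqref{E:diagonal} gives
$$
\sum_{\beta\in B}\rho(t^\gamma D_\beta)\,(z')^\beta=\rho\bigl(t^\gamma D(t,z')\bigr)=(z')^\gamma.
$$
By \eqref{E:invertible}, it follows that $\rho(t^\gamma D_\beta)=\delta_{\beta\gamma}$. In particular, $\rho(D_0)=1$, so $\rho\colon Q\to\CC$ is an isomorphism. It takes the same value on the two sides of \eqref{E:congruence}, and the proposition follows. \qed

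\begin{cor}\label{C:scalar}
If $F\in S_s^\vee$ and $f_0,\dots,f_m\in F_d^\perp$, then
$$
M(\bbf)\,H(F)=\lambda_F(D_0)\cdot\mathrm{Id}.
$$
\end{cor}

\begin{proof}
The entry of the product in position $(\beta,\gamma)$ is $\sum_\alpha M_{\beta\alpha}\lambda_F(t^{\alpha+\gamma})=\lambda_F(t^\gamma D_\beta)$. By Proposition \ref{P:congruence} and Lemma \ref{L:lambda}, this equals $\delta_{\beta\gamma}\lambda_F(D_0)$.
\end{proof}

\section{The proofs of Theorems \ref{T:main} and \ref{T:iso}}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:main}}
Suppose that $\dim F_d^\perp\ge n$ and $\Cat(F)\ne0$. Choose linearly independent $f_0,\dots,f_m\in F_d^\perp$. By Proposition \ref{P:nonzero} we have $M(\bbf)\ne0$, and since $H(F)$ is invertible, $M(\bbf)H(F)\ne0$. By Corollary \ref{C:scalar} this product is a scalar matrix, so $M(\bbf)$ is invertible. Proposition \ref{P:resultant} shows that $f_0,\dots,f_m$ have no common zero in $X$, hence none in $\PP^m$. Thus they form a regular sequence, and they generate $F^\perp$ by \eqref{E:macaulay}.

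Conversely, suppose that $F^\perp$ is generated by a regular sequence $f_0,\dots,f_m\in S_d$. Then $F\ne0$ and $\dim F_d^\perp=n$. The matrix $M(\bbf)$ is invertible by Proposition \ref{P:resultant}, and $H(F)\ne0$ by \eqref{E:Hnonzero}. Hence the scalar matrix $M(\bbf)H(F)$ is again nonzero, and $\Cat(F)\ne0$. \qed

\begin{remark}\label{R:unequal}
Let $d_0,\dots,d_m$ be positive integers that are not all equal. The inverse system of $(x_0^{d_0},\dots,x_m^{d_m})$ is the monomial dual to $x_0^{d_0-1}\cdots x_m^{d_m-1}$. It is a vector of nonzero weight for the diagonal torus of $\SL_n$, so every homogeneous invariant of positive degree vanishes on it. Thus $(d,\dots,d)$ is the only type that can be recognized by the nonvanishing of such an invariant.
\end{remark}

\subsection{The catalecticant of an associated form}
In this subsection $\operatorname{char}k=0$. Recall that the resultant $\Res$ is an irreducible $\SL_n$-invariant polynomial on $S_d^{\oplus n}$ of degree $d^{\,m}$ in each argument \cite[Ch.~13]{GKZ}. For $\Res(\bbf)\ne0$, let $F_\bbf\in S_s^\vee$ be the inverse system of $(f_0,\dots,f_m)$ that takes the value $1$ on the Jacobian $\det(\partial f_i/\partial x_j)$. Up to a constant factor, this is the associated form of \cite[\S2.2]{AI}. By that reference, $\bbf\mapsto F_\bbf$ is an $\SL_n$-equivariant morphism, homogeneous of degree $-1$ in each $f_i$.

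\begin{proposition}\label{P:formula}
There is a nonzero constant $c$, depending only on $n$ and $d$, such that
$$
\Cat(F_\bbf)=c\,\Res(\bbf)^{-(n-1)!}.
$$
\end{proposition}

\begin{proof}
By Proposition \ref{P:resultant}, the polynomials $\det M$ and $\Res$ have the same zeroes in $S_d^{\oplus n}$. Comparing degrees, we find that $\det M$ is a nonzero constant multiple of $\Res^{m!}$. Next, the function $\bbf\mapsto\lambda_{F_\bbf}(D_0)$ is regular on $\{\Res\ne0\}$, and it has no zeroes there by the proof of Theorem \ref{T:main}. It is therefore a constant multiple of an integer power of $\Res$. Being homogeneous of degree zero in $f_0$, it is constant. The formula now follows by taking determinants in Corollary \ref{C:scalar}.
\end{proof}

\subsection{Proof of Theorem \ref{T:iso}}
We construct the two morphisms as in \cite[\S2.5]{AI}, keeping track of the scheme structure of $\cV$.

Let $G:=\Gr(n,S_d)_{\Res}$, and let $\mathcal W$ be its tautological bundle. The cokernel $\mathcal L$ of the multiplication map $\mathcal W\otimes S_{s-d}\to S_s\otimes\cO_G$ has one-dimensional fibers. Since $G$ is reduced, $\mathcal L$ is a line bundle. The surjection $S_s\otimes\cO_G\to\mathcal L$ defines a morphism $\bA\colon G\to\PP(S_s^\vee)$, which sends a subspace to the inverse system of the ideal it generates. By Theorem \ref{T:main} and the reducedness of $G$, this morphism factors through $\cV_{\Cat}$.

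On $\cV_{\Cat}$, consider the contraction map $S_d\otimes\cO\to S_{s-d}^\vee\otimes\cO(1)$. Its minors of size $\dim S_d-n+1$ vanish identically, and by Theorem \ref{T:main} its rank at every closed point is exactly $\dim S_d-n$. Its kernel is thus a subbundle of rank $n$, with fiber $F_d^\perp$ at $F$. By Theorem \ref{T:main} again, this subbundle defines a morphism $\bB\colon\cV_{\Cat}\to G$.

The composition $\bB\circ\bA$ fixes every closed point of the variety $G$, so it is the identity. The composition $\bA\circ\bB$ corresponds to the surjection $S_s\otimes\cO\to\bB^*\mathcal L$. The tautological surjection $S_s\otimes\cO\to\cO(1)$ annihilates the image of $\bB^*\mathcal W\otimes S_{s-d}$, so it factors through $\bB^*\mathcal L$. The induced surjection of line bundles $\bB^*\mathcal L\to\cO(1)$ is an isomorphism. Hence $\bA\circ\bB$ is the identity as well, which proves the first claim.

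Finally, let $\operatorname{char}k=0$, and let $\widehat\cV\subseteq S_s^\vee$ be the affine cone over $\cV$ with its reduced structure. It is a closed $\SL_n$-stable subvariety. By Theorem \ref{T:main}, the points of $\widehat\cV$ where $\Cat\ne0$ are exactly the forms $F_\bbf$; a scalar factor can be absorbed by rescaling $f_0$. This set is $\SL_n$-stable, and $\Cat$ is invariant on it by Proposition \ref{P:formula}. Therefore the restriction of $\Cat$ to $\widehat\cV$ is $\SL_n$-invariant. The Reynolds operator preserves degrees and commutes with restriction to $\widehat\cV$. It follows that the image of $\Cat$ under this operator is an invariant of degree $N$ that agrees with $\Cat$ on $\widehat\cV$. \qed

\begin{thebibliography}{HWW}

\bibitem[AI]{AI} Alper, J. and Isaev, A., Associated forms and hypersurface singularities: the binary case, {\it J. reine angew. Math.} {\bf 745} (2018), 83--104.

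\bibitem[B]{B} Beauville, A., An introduction to Ulrich bundles, {\it Eur. J. Math.} {\bf 4} (2018), 26--36.

\bibitem[CDS]{CDS} Cattani, E., Dickenstein, A. and Sturmfels, B., Residues and resultants, {\it J. Math. Sci. Univ. Tokyo} {\bf 5} (1998), 119--148.

\bibitem[DE]{DE} Dickenstein, A. and Emiris, I., Multihomogeneous resultant formulae by means of complexes, {\it J. Symbolic Comput.} {\bf 36} (2003), 317--342.

\bibitem[DM]{DM} Di Gennaro, R. and Mir\'o-Roig, R. M., Complete intersection algebras with binomial Macaulay dual generator, preprint, 2025.

\bibitem[D]{D} Dixon, A. L., The eliminant of three quantics in two independent variables, {\it Proc. London Math. Soc.} (2) {\bf 7} (1909), 49--69.

\bibitem[ES]{ES} Eisenbud, D. and Schreyer, F.-O., Resultants and Chow forms via exterior syzygies (with an appendix by J. Weyman), {\it J. Amer. Math. Soc.} {\bf 16} (2003), 537--579.

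\bibitem[F]{F} Fedorchuk, M., GIT semistability of Hilbert points of Milnor algebras, {\it Math. Ann.} {\bf 367} (2017), 441--460.

\bibitem[FI]{FI} Fedorchuk, M. and Isaev, A., Stability of associated forms, {\it J. Algebraic Geom.} {\bf 28} (2019), 699--720.

\bibitem[GKZ]{GKZ} Gelfand, I. M., Kapranov, M. M. and Zelevinsky, A. V., {\it Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, Boston, 1994.

\bibitem[GH]{GH} Griffiths, P. and Harris, J., {\it Principles of Algebraic Geometry}, Wiley, New York, 1978.

\bibitem[HWW]{HWW} Harima, T., Wachi, A. and Watanabe, J., A characterization of the Macaulay dual generators for quadratic complete intersections, {\it Illinois J. Math.} {\bf 61} (2017), 371--383.

\bibitem[IK]{IK} Iarrobino, A. and Kanev, V., {\it Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Math. 1721, Springer, Berlin, 1999.

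\bibitem[I1]{I1} Isaev, A., On the image of the associated form morphism, arXiv:1609.01027.

\bibitem[I2]{I2} Isaev, A., Associated forms: current progress and open problems, arXiv:1803.04005.

\bibitem[LO]{LO} Landsberg, J. M. and Ottaviani, G., Equations for secant varieties of Veronese and other varieties, {\it Ann. Mat. Pura Appl.} {\bf 192} (2013), 569--606.

\bibitem[MP]{MP} Mourrain, B. and Pan, V. Y., Multivariate polynomials, duality, and structured matrices, {\it J. Complexity} {\bf 16} (2000), 110--180.

\bibitem[Oe]{Oe} Oeding, L., Border ranks of monomials, arXiv:1608.02530.

\bibitem[Ot]{Ot} Ottaviani, G., An invariant regarding Waring's problem for cubic polynomials, {\it Nagoya Math. J.} {\bf 193} (2009), 95--110.

\bibitem[SS]{SS} Scheja, G. and Storch, U., \"Uber Spurfunktionen bei vollst\"andigen Durchschnitten,
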